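\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PAut}{\Sigma\mathrm{PAut}}
\newcommand{\POut}{\Sigma\mathrm{POut}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Lk}{\mathrm{Lk}^{\downarrow}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Remark}

\title{The cohomology ring of pure symmetric automorphisms of right-angled Artin groups and graph products}
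\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Generalized Brownstein-Lee Conjecture of Ardaiz-Gale: for every right-angled Artin group $A_\G$, the integral cohomology ring of $\PAut(A_\G)$ has the conjectured quadratic presentation. We also present the cohomology ring of $\POut(A_\G)$, give product formulas for the Poincar\'e polynomials of both groups, and show that their classifying spaces are formal. These results come from a theorem about graph products of arbitrary groups: we construct a classifying space for the group generated by the partial conjugations, and split its suspension as a wedge indexed by forests.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simplicial graph with vertex set $V$, and let $A_\G$ be its right-angled Artin group (RAAG). The group $\PAut(A_\G)$ of {\sl pure symmetric} automorphisms consists of the automorphisms that preserve the conjugacy class of every vertex, and $\POut(A_\G)$ is its image in $\mathrm{Out}(A_\G)$. By a theorem of Laurence \cite{Lau}, $\PAut(A_\G)$ is generated by the partial conjugations $C^u_A$, which conjugate a component $A$ of $\G-\st(u)$ by $u$ and fix the other vertices. We write $\gamma^u_A$ for the dual classes in $H^1(\PAut(A_\G))$.

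For free groups, Brownstein and Lee \cite{BL} conjectured a presentation of the ring $H^*(\PAut(F_n))$. Jensen, McCammond and Meier \cite{JMM} proved it using the contractible complex of McCullough and Miller \cite{MM}. Ardaiz-Gale and Mart\'inez-P\'erez \cite{AM} extended that complex to all RAAGs. With it, Ardaiz-Gale \cite{AG} showed that the cohomology rings of $\PAut(A_\G)$ and $\POut(A_\G)$ are torsion-free and generated in degree one, and expressed their ranks by counting certain elements of a Whitehead poset. The same paper proposes a presentation of $H^*(\PAut(A_\G))$, the {\sl Generalized Brownstein-Lee Conjecture}, and verifies it in degrees at most two. It also observes that the rational version follows from work of Mart\'inez-P\'erez and Mendon\c{c}a \cite{MaMe} for the graphs satisfying their Koszulness condition.

In this paper we prove the conjecture, over $\Z$ and for every graph. For distinct non-adjacent $u,v\in V$, let $D^v$ be the component of $\G-\st(u)$ containing $v$, and $D^u$ the component of $\G-\st(v)$ containing $u$. A common component of $\G-\st(u)$ and $\G-\st(v)$ is called {\sl shared}. Forests are defined in Section \ref{sec:forests}.

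\begin{teoA}
The ring $H^*(\PAut(A_\G);\Z)$ is the exterior algebra on the classes $\gamma^u_A$ modulo the relations
$$
\gamma^u_{D^v}\gamma^v_{D^u}=0,\qquad
\gamma^u_C\gamma^v_C=\gamma^u_C\gamma^v_{D^u}+\gamma^u_{D^v}\gamma^v_C,
$$
for all distinct non-adjacent $u,v$ and all their shared components $C$. The monomials $\prod_{(u,A)\in F}\gamma^u_A$, with $F$ a forest, form a $\Z$-basis.

The ring $H^*(\POut(A_\G);\Z)$ is the exterior algebra on the $\Z$-span of the differences $\gamma^u_A-\gamma^u_B$, modulo the relations $(\gamma^u_C-\gamma^u_{D^v})(\gamma^v_C-\gamma^v_{D^u})=0$ for the same $u,v,C$.
\end{teoA}

Our second result replaces the enumeration of the Whitehead poset in \cite{AG} by a formula. For $\Delta\subseteq V$ let $f_\Delta(t)$ be the polynomial whose $j$-th coefficient is the number of $j$-cliques in $\Delta$, including the empty clique. For $L\subseteq V$ put $L^\perp=\{u\in V\mid L\subseteq\lk(u)\}$. A component $C$ of $\G-L$ is {\sl full} if every vertex of $L$ has a neighbour in $C$. Let $k_L$ be the number of full components. We call $L$ a {\sl minimal separator} if $k_L\geq2$, allowing $L=\emptyset$. Deleting a vertex adjacent to all the others changes neither of our groups, so the hypothesis below is harmless.

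\begin{teoB}
Suppose that $\G$ has $n$ vertices, none of them adjacent to all the others. The Poincar\'e polynomial of $\POut(A_\G)$ is
$$
\frac{1}{(1+t)^{n}}\prod_{L}\Big(f_{L^\perp}(t)^{\,k_L-2}\prod_{C}f_{L^\perp\cap C}(t)\Big),
$$
where $L$ runs over the minimal separators and $C$ over the full components of $\G-L$. That of $\PAut(A_\G)$ is this polynomial multiplied by $f_\G(t)$.
\end{teoB}

The vertex groups need not be infinite cyclic. Let $G$ be the graph product over $\G$ of arbitrary non-trivial groups $G_u$. Let $\FR(G)$ be the group generated by the automorphisms that conjugate the vertex groups in a component of $\G-\st(u)$ by an element of $G_u$ and fix the other vertex groups. Thus $\FR(A_\G)=\PAut(A_\G)$, and for a free product $\FR(G)$ is the Fouxe-Rabinovitch group. Let $\Omega$ be the set of pairs $(u,A)$ with $A$ a component of $\G-\st(u)$.

\begin{teoC}
Let $G$ be a graph product of non-trivial groups over $\G$.
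\begin{itemize}
\item[(i)] The subspace $X\subseteq\prod_{(u,A)\in\Omega}BG_u$ of Definition \ref{def:X} is a $K(\FR(G),1)$.
\item[(ii)] The suspension of $X$ is homotopy equivalent to the wedge, over the non-empty forests $F$, of the suspensions of the smash products $\bigwedge_{(u,A)\in F}BG_u$.
\item[(iii)] Let $\Bbbk$ be a principal ideal domain such that all $H_q(G_u;\Bbbk)$ are free of finite rank. Then $H^*(\FR(G);\Bbbk)$ is the quotient of $\bigotimes_{(u,A)\in\Omega}H^*(G_u;\Bbbk)$ by the relations
$$
a[D^v]\,b[D^u]=0,\qquad a[C]\,b[C]=a[C]\,b[D^u]+a[D^v]\,b[C].
$$
Here $u,v,C$ are as in Theorem A, the classes $a\in H^*(G_u;\Bbbk)$ and $b\in H^*(G_v;\Bbbk)$ have positive degree, and $a[A]$ is the copy of $a$ in the factor $(u,A)$.
\end{itemize}
\end{teoC}

\begin{corD}
Both $\PAut(A_\G)$ and $\POut(A_\G)$ have a finite classifying space whose number of $q$-cells is the $q$-th Betti number, for every $q$. In particular, their cohomological dimensions are the degrees of the polynomials in Theorem B. These spaces are formal over $\Q$.
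\end{corD}

The weaker property of $1$-formality is proved in \cite{MaMe}. Formality does not follow from it by the usual Koszul argument, since $H^*(\PAut(F_n);\Q)$ is not Koszul for $n\geq4$ \cite{CG}.

The closest precedent for Theorem C is the work of Griffin \cite{Gri} on free products. When $\G$ has no edges, $X$ is his moduli space of cactus products. He proved that it is aspherical, using \cite{MM,CGJ}, and computed its homology in terms of forest posets. Our Section \ref{sec:forests} extends that description to arbitrary graphs, and Section \ref{sec:ring} extends the reduction to forest monomials of \cite{JMM}. For asphericity we follow the strategy of \cite{CV,MM,AM}, in which a complex is contracted by reducing a norm. We give a short direct proof that works for all vertex groups, so the results of \cite{AG,AM} are not needed.

Section \ref{sec:prelim} introduces the space $X$, and Section \ref{sec:MM} shows that it is aspherical. In Section \ref{sec:forests} we decompose it by forests, and in Section \ref{sec:ring} we finish the proof of Theorem C and deduce the conjecture. Section \ref{sec:out} treats the outer group and Corollary D. Theorem B is proved in Section \ref{sec:count}.

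\section{Partial conjugations of graph products}\label{sec:prelim}

We identify a set of vertices with the subgraph it induces. For $c\notin\st(u)$ we denote by $D_u(c)$ the component of $\G-\st(u)$ containing $c$. The next lemma is the usual classification of components \cite[Lemma 2.1]{DW}.

\begin{lem}\label{lem:comp}
Let $u,v$ be distinct and non-adjacent, and let $B$ be a component of $\G-\st(v)$ with $u\notin B$. Then $B\cap\st(u)=\emptyset$, and either $B\subseteq D_u(v)$ or $B$ is shared.
\end{lem}
\begin{proof}
A vertex of $B\cap\st(u)$ would force $u\in B$. So $B$ lies in a component $A$ of $\G-\st(u)$. If $v\notin A$, the same argument puts $A$ inside a component of $\G-\st(v)$, and then $A=B$.
\end{proof}

\subsection{Labellings}
Let $\G^+$ be $\G$ together with a new isolated vertex $\infty$. For $u\in V$ put $O_u=\G^+-\st(u)$.

\begin{defi}[Labelling, crossing]
A {\sl labelling at $u\in V$} is a function $x_u$ on $O_u$ that is constant on components. For $v\in V-\st(u)$ we put
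$$\Sep(x_u,v)=\{c\in O_u\mid x_u(c)\neq x_u(v)\}.$$
Labellings $x_u$ and $x_v$ {\sl cross} if $v\notin\st(u)$ and $\Sep(x_u,v)\cap\Sep(x_v,u)\neq\emptyset$. Otherwise they are {\sl compatible}.
\end{defi}

The level sets of a labelling form a based partition in the sense of \cite{AM}, and this is the notion of crossing used there, applied to $\G^+$. For $v\notin\st(u)$, compatibility says that
\begin{equation}\label{eq:comp}
x_u(c)=x_u(v)\quad\text{or}\quad x_v(c)=x_v(u)\qquad\text{for every }c\in O_u\cap O_v.
\end{equation}
By Lemma \ref{lem:comp}, this is automatic unless $c=\infty$ or $c$ lies in a shared component. Note also that $\Sep(x_v,u)\cap\st(u)=\emptyset$. Hence, for compatible labellings,
\begin{equation}\label{eq:comp2}
c\in\Sep(x_v,u)\quad\Longrightarrow\quad c\in O_u\text{ and }x_u(c)=x_u(v).
\end{equation}

\begin{defi}[The spaces $X$ and $\bar X$]\label{def:X}
Given pointed sets $\mathbf Y=(Y_u)_{u\in V}$, let $X(\mathbf Y)\subseteq\prod_{(u,A)\in\Omega}Y_u$ be the set of families $(x_u)_{u\in V}$ of pairwise compatible labellings $x_u:O_u\to Y_u$ with $x_u(\infty)=*$.

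Fix a total order on $V$, and let $m(u)$ be the least vertex of $V-\st(u)$, when this set is non-empty. Let $\bar X(\mathbf Y)\subseteq X(\mathbf Y)$ be the subset where $x_u(m(u))=*$ for all such $u$.

For pointed simplicial sets we apply these definitions in each degree. We write $X$ and $\bar X$ when each $Y_u$ is the nerve $BG_u$.
\end{defi}

The realization of $X(\mathbf Y)$ is the subspace of $\prod|Y_u|$ defined by the same conditions. Pointed homotopies can be applied coordinatewise, so its homotopy type depends only on the pointed homotopy types of the $Y_u$. The same holds for $\bar X(\mathbf Y)$.

\subsection{Moves}
The graph product $G$ is the free product of the $G_u$ modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$.

\begin{defi}[Move]
A {\sl move at $u$} is a labelling $\alpha:O_u\to G_u$ with $\alpha(\infty)=1$. Extending it by $1$ on $\st(u)$, we define $\hat\alpha\in\FR(G)$ by $\hat\alpha(g)=\alpha(c)^{-1}g\,\alpha(c)$ for $g\in G_c$. The moves at $u$ form a group $M_u$ under pointwise multiplication, and we put $M=\prod_{u\in V}M_u$.
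\end{defi}

The maps $M_u\to\FR(G)$, $\alpha\mapsto\hat\alpha$, are homomorphisms, and their images generate $\FR(G)$.

\begin{lem}\label{lem:moves}
\begin{itemize}
\item[(a)] If $\alpha\in M_u$ and $\beta\in M_v$ are compatible and $u\neq v$, then $\hat\alpha$ and $\hat\beta$ commute.
\item[(b)] There is a homomorphism $\pi:\FR(G)\to M$ with $\pi(\hat\alpha)=\alpha$ for every move $\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $u,v$ are adjacent, then $\hat\alpha$ fixes $G_v$, $\hat\beta$ fixes $G_u$, and these two groups commute, so the claim is clear. Otherwise, by \eqref{eq:comp} with $c=\infty$, we may assume that $\beta(u)=1$. If $\beta(c)=1$, both composites conjugate $G_c$ by $\alpha(c)$. If $\beta(c)\neq1$, then $\alpha(c)=\alpha(v)$ by \eqref{eq:comp2}, and both conjugate $G_c$ by $\beta(c)\alpha(v)$.

(b) Let $\rho_u:G\to G_u$ be the retraction. Checking on generators gives $\rho_u\phi=\rho_u$ for all $\phi\in\FR(G)$. Each such $\phi$ acts on $G_c$ as $g\mapsto z_c^{-1}gz_c$ for some $z_c\in G$. For $c\in V-\st(u)$, the element $\rho_u(z_c)$ does not depend on the choice of $z_c$, because $G$ retracts onto $G_u*G_c$, in which the centralizer of $G_c$ lies in $G_c$. Put $\pi(\phi)_u(c)=\rho_u(z_c)$. For a product $\phi\psi$ we may take $z_c^{\phi\psi}=z_c^\phi\,\phi(z_c^\psi)$, so $\pi$ is multiplicative. It has the stated values on generators, and therefore takes values in $M$.
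\end{proof}

We call a subset of $M$ {\sl compatible} if the entries of all its elements are pairwise compatible. We have $\Sep(\alpha\beta^{-1},v)\subseteq\Sep(\alpha,v)\cup\Sep(\beta,v)$ for $\alpha,\beta\in M_u$, so a compatible subset generates a compatible subgroup. By Lemma \ref{lem:moves}, on a compatible subgroup $T$ the map $\alpha\mapsto\hat\alpha=\prod_u\hat\alpha_u$ is an isomorphism onto a subgroup $\hat T\leq\FR(G)$, with inverse $\pi$.

\section{A McCullough-Miller complex for graph products}\label{sec:MM}

\begin{defi}[The complex $\K$]
The simplicial complex $\K$ has vertex set $\FR(G)$. Its simplices are the non-empty finite subsets of the cosets $\hat T\phi$, where $T\leq M$ is a compatible subgroup and $\phi\in\FR(G)$.
\end{defi}

The simplices containing $\phi$ are thus the sets $\{\phi,\hat\alpha^1\phi,\dots,\hat\alpha^p\phi\}$ with $\{\alpha^1,\dots,\alpha^p\}$ compatible. Since the moves generate $\FR(G)$, the complex $\K$ is connected. We will show that it is contractible.

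\subsection{Lengths}
A word $g_1\cdots g_m$ with $1\neq g_i\in G_{c_i}$ is {\sl reduced} if, whenever $i<j$ and $c_i=c_j$, there is $i<p<j$ with $c_p\notin\st(c_i)$. By Green's normal form theorem \cite{Gre}, every $g\in G$ is represented by a reduced word, which is unique up to interchanging consecutive letters from adjacent vertices. Let $\ell_u(g)$ be its number of letters in $G_u$, and put $|g|=\sum_u\ell_u(g)$.

Given a reduced word, set $c_0=c_{m+1}=\infty$. A {\sl $u$-gap} is a pair of positions $i<j$ such that $c_i,c_j\in O_u$ and all the vertices in between lie in $\st(u)$. At most one letter between $i$ and $j$ belongs to $G_u$. We call it the {\sl label} $h$ of the gap, and put $h=1$ if there is none. The {\sl cost} of the gap for a labelling $\alpha:O_u\to G_u$ is $0$ if $\alpha(c_i)h\alpha(c_j)^{-1}=1$, and $1$ otherwise.

\begin{lem}\label{lem:length}
Let $\alpha\in M_u$ and fix a reduced word for $g$. Then $\ell_u(\hat\alpha g)$ is the total cost of its $u$-gaps for $\alpha$, and $\ell_v(\hat\alpha g)=\ell_v(g)$ for $v\neq u$.
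\end{lem}
\begin{proof}
A word for $\hat\alpha g$ is obtained by replacing the label $h$ of each $u$-gap by $\alpha(c_i)h\alpha(c_j)^{-1}$ and omitting trivial letters. We check that it is reduced. Two letters of $G_u$ lie in different gaps, so they are separated. Two letters of $G_c$ with $c\neq u$ remain separated if there is a letter between them whose vertex is outside $\st(c)\cup\{u\}$. If there is none, then $c\in O_u$ and the original word has a letter of $G_u$ between them. Both ends of its gap have vertices in $\st(c)\cap O_u\subseteq D_u(c)$. That letter is therefore replaced by a conjugate, and it survives.
\end{proof}

Choose $1\neq s_c\in G_c$ for each $c\in V$, and define the {\sl height} of $\phi\in\FR(G)$ as $\|\phi\|=\sum_c|\phi(s_c)|$. Now fix $\phi$ and reduced words for the $\phi(s_c)$. For a labelling $\alpha:O_u\to G_u$, let $\delta(\alpha)$ be the total cost of the $u$-gaps of these words for $\alpha$, minus their total cost for the trivial move. If $\alpha\in M$ has pairwise compatible entries, we may apply $\hat\alpha_u$ first when computing $\ell_u$. So Lemma \ref{lem:length} gives
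\begin{equation}\label{eq:add}
\|\hat\alpha\phi\|-\|\phi\|=\sum_{u\in V}\delta(\alpha_u).
\end{equation}
A move $\alpha$ is {\sl reductive} if $\delta(\alpha)<0$.

\subsection{Uncrossing}
Suppose that $\alpha\in M_u$ and $\beta\in M_v$ cross, and let $Z=\Sep(\alpha,v)\cap\Sep(\beta,u)$. This is a union of components of both $O_u$ and $O_v$. Let $\alpha'$ be the labelling equal to $\alpha(v)$ on $Z$ and to $\alpha$ elsewhere. Let $\beta'$ be equal to $\beta(u)$ on $Z$ and to $\beta$ elsewhere. Multiplying a labelling on the left by a constant affects neither costs nor the sets $\Sep$. We may therefore normalize the values at $\infty$ and regard $\alpha'$ and $\beta'$ as moves.

\begin{lem}\label{lem:uncross}
The following hold, as do the statements with the roles of $\alpha$ and $\beta$ exchanged.
\begin{itemize}
\item[(a)] $\beta'$ is compatible with $\alpha$.
\item[(b)] $\delta(\alpha')+\delta(\beta')\leq\delta(\alpha)+\delta(\beta)$.
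\item[(c)] If a move $\eta$ is compatible with $\beta$ and crosses $\beta'$, then $\eta$ crosses $\alpha$ and $\Sep(\eta,u)\subsetneq\Sep(\beta,u)$.
\end{itemize}
In particular, a move compatible with $\alpha$ and $\beta$ is compatible with $\alpha'$ and $\beta'$.
\end{lem}
\begin{proof}
We work with $\alpha',\beta'$ before normalization. Part (a) holds because $\Sep(\beta',u)=\Sep(\beta,u)-Z$.

(b) An {\sl exit} is a position $i$ with $c_i\in Z$ in one of the fixed words, together with a direction in which the word continues. Each exit starts one $u$-gap and one $v$-gap, and only these gaps can change their cost. Let $p$ be the first position beyond $i$ in the given direction with $c_p\notin\st(u)\cap\st(v)$.

If $c_p\in Z$, both gaps end at $p$ and have trivial label, so both have cost $0$ after the change.

If $c_p\notin Z$, then either $c_p\in O_u$ and $\alpha(c_p)=\alpha(v)$, or $c_p\in O_v$ and $\beta(c_p)=\beta(u)$. Indeed, the first alternative holds if $c_p\in\st(v)$, the second holds if $c_p\in\st(u)$, and otherwise this is the definition of $Z$. In the first case the $u$-gap ends at $p$, has trivial label, and its cost drops from $1$ to $0$. In the second case the same happens to the $v$-gap.

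So whenever the cost of one gap of an exit rises, the cost of the other one drops. The latter gap has only one end in $Z$, so it belongs to no other exit. Hence there are at least as many drops as rises.

(c) Let $\eta\in M_w$ and take $c\in\Sep(\eta,v)\cap\Sep(\beta',w)$. By \eqref{eq:comp2} we have $\beta(c)=\beta(w)$. Since $\beta'(c)\neq\beta'(w)$, exactly one of $c,w$ lies in $Z$. Thus both lie in $\Sep(\beta,u)\subseteq O_u$, and exactly one lies in $\Sep(\alpha,v)$. It follows that $c\in\Sep(\alpha,w)$.

As $u\in\Sep(\beta,w)$, \eqref{eq:comp2} gives $u\in O_w$ and $\eta(u)=\eta(v)$. So $\Sep(\eta,u)=\Sep(\eta,v)$ contains $c$, and $\eta$ crosses $\alpha$. Every $d\in\Sep(\eta,v)$ satisfies $\beta(d)=\beta(w)\neq\beta(u)$, again by \eqref{eq:comp2}. This gives the inclusion, which is strict because $w\in\Sep(\beta,u)-O_w$.
\end{proof}

\subsection{Contractibility}
A simplex $\sigma$ of $\K$ is {\sl level} if all its vertices have the same height. In that case $\Lk(\sigma)$ denotes the subcomplex of its link spanned by the vertices of smaller height. A vertex of $\K$ is {\sl terminal} if it has no neighbour of smaller height.

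\begin{prop}\label{prop:link}
If a level simplex $\sigma$ has a non-terminal vertex $\phi$, then $\Lk(\sigma)$ is contractible.
\end{prop}
\begin{proof}
Write $\sigma=\{\phi,\hat\beta^1\phi,\dots,\hat\beta^p\phi\}$, and let $\B$ be the finite set of entries of the $\beta^i$. These moves are pairwise compatible. By \eqref{eq:add}, the vertices of $\Lk(\sigma)$ correspond to the $\alpha\in M$ such that $\{\alpha,\beta^1,\dots,\beta^p\}$ is compatible and $\sum_u\delta(\alpha_u)<0$. Its simplices are the compatible finite sets of these.

Let $\D$ be the subcomplex spanned by the single moves, that is, by the reductive moves compatible with all of $\B$. Send each vertex $\alpha$ to one of its reductive entries. This is a simplicial retraction $r$ onto $\D$ such that $\tau\cup r(\tau)$ is a simplex for every simplex $\tau$. Hence $\Lk(\sigma)\simeq\D$.

\smallskip\noindent\textbf{Step 1:} $\D$ is non-empty. A reductive member of $\B$ is a vertex of $\D$, so assume that there is none. As $\sigma$ is level, \eqref{eq:add} shows that $\delta$ vanishes on $\B$. Reductive moves exist because $\phi$ is not terminal. Choose one, $\alpha$, that crosses as few members of $\B$ as possible. If it crosses some $\beta\in\B$, then $\alpha'$ or $\beta'$ is reductive by Lemma \ref{lem:uncross}(b). Both are compatible with $\beta$, and with every member of $\B$ that is compatible with $\alpha$. This contradicts the choice of $\alpha$, so $\alpha\in\D$.

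\smallskip\noindent\textbf{Step 2:} $\D$ is contractible. The values of $\delta$ are integers bounded below, so we can choose a vertex $\alpha$ of $\D$ with $\delta(\alpha)$ minimal. Say $\alpha\in M_u$. If $\beta\in\D$ crosses $\alpha$, then $\alpha'$ and $\beta'$ are compatible with all of $\B$. Minimality gives $\delta(\alpha')\geq\delta(\alpha)$. Hence $\delta(\beta')\leq\delta(\beta)$, and $\beta'\in\D$.

Let $\D_j$ be the subcomplex spanned by the $\beta\in\D$ that are compatible with $\alpha$, or cross it and have $|\Sep(\beta,u)|\geq j$. Then $\D_0=\D$, and $\D_j$ is a cone with apex $\alpha$ for large $j$. Define $r_j:\D_j\to\D_{j+1}$ by sending each vertex $\beta$ outside $\D_{j+1}$ to $\beta'$ and fixing the others.

Let $\beta,\eta$ be compatible vertices of $\D_j$ with $\beta\notin\D_{j+1}$. Then $\beta'$ is compatible with $\eta$, since otherwise Lemma \ref{lem:uncross}(c) would give $\eta\notin\D_j$. If also $\eta\notin\D_{j+1}$, then $\eta'$ is compatible with $\beta$ for the same reason, and with $\alpha$, hence with $\beta'$. So $\tau\cup r_j(\tau)$ is a simplex for every simplex $\tau$ of $\D_j$. Therefore $\D_j\simeq\D_{j+1}$ for all $j$.
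\end{proof}

\begin{teo}\label{teo:contr}
The complex $\K$ is contractible.
\end{teo}
\begin{proof}
Let $\K_N$ be the subcomplex spanned by the vertices of height at most $N$, and $E_N$ the one spanned by the terminal vertices of height $N$. By Proposition \ref{prop:link}, if one vertex of a level simplex is non-terminal, then all are. So $E_N$ is a union of components of $\K_N$.

The rest of $\K_N$ is built from $\K_{N-1}$ by attaching $\sigma*\Lk(\sigma)$ along $\partial\sigma*\Lk(\sigma)$, for the level simplices $\sigma$ of height $N$ outside $E_N$, in order of increasing dimension. Both joins are contractible. Thus $\K_{N-1}\sqcup E_N\hookrightarrow\K_N$ is a homotopy equivalence for every $N$, and hence so is $\bigsqcup_NE_N\hookrightarrow\K$.

For $\phi=1$ and $\alpha\in M_u$ we have $\delta(\alpha)=2\,|\{c\in V\mid\alpha(c)\neq1\}|$. So all the neighbours of the identity are higher, and the identity is an isolated point of $\bigsqcup_NE_N$. Since $\K$ is connected, it is the only point.
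\end{proof}

\begin{proof}[Proof of Theorem C(i)]
A $p$-simplex of $X$ is a tuple $(\alpha^1,\dots,\alpha^p)\in M^p$ whose members form a compatible set. So $X$ is the union of the nerves of the compatible subgroups, and $\alpha\mapsto\hat\alpha$ embeds it in the nerve $B\FR(G)$. The universal cover of this nerve is the map
$$(\phi_0,\dots,\phi_p)\longmapsto(\phi_0\phi_1^{-1},\dots,\phi_{p-1}\phi_p^{-1}).$$
The preimage of $X$ consists of the sequences $(\phi_0,\dots,\phi_p)$ that span a simplex of $\K$. This is the simplicial set of ordered simplices of $\K$, which is homotopy equivalent to $\K$. So $X$ has a contractible regular cover with group $\FR(G)$.
\end{proof}

\section{The forest decomposition}\label{sec:forests}

\begin{defi}[Forest]
Given $F\subseteq\Omega$, draw an arrow $u\to c$ whenever $(u,A)\in F$ and $c\in A$. Write $u\prec_Fc$ if there is a directed path of positive length from $u$ to $c$. We call $F$ {\sl acyclic} if there is no directed cycle. A {\sl forest} is an acyclic $F$ such that $u$ and $v$ are equal or adjacent whenever $(u,A),(v,A)\in F$. It is {\sl canonical} if $u\prec_Fm(u)$ holds for no $u$. The {\sl petal} of $(u,A)\in F$ is
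$$P(u,A)=A\cup\{c\mid a\prec_Fc\text{ for some }a\in A\}.$$
\end{defi}

When $\G$ has no edges, these are the rooted forests on $V$, with arrows from parents to children. We write $v\prec_FA$ when $v\prec_Fa$ for all $a\in A$.

\begin{lem}\label{lem:petal}
Let $F$ be a forest and $(u,A)\in F$.
\begin{itemize}
\item[(a)] $P(u,A)$ is a union of components of $\G-\st(u)$. For each of them, $C\neq A$, there is $u'\in P(u,A)$ with $(u',C)\in F$.
\item[(b)] Let $(v,B)$ be another element of $F$, with $v\notin\lk(u)$, $v\notin P(u,A)$ and $u\notin P(v,B)$. Then $P(u,A)\cap P(v,B)=\emptyset$. In particular, the petals of the different elements $(u,\cdot)$ of $F$ are disjoint.
\item[(c)] $F$ is determined by the order $\prec_F$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Start from $A$, and repeatedly add any component $C$ of $\G-\st(u)$ such that $(v,C)\in F$ for some vertex $v$ already included. The resulting set lies in $P(u,A)$, and it suffices to see that it is closed under arrows. If $v$ belongs to it and $(v,B)\in F$, then $u\notin B$ by acyclicity. By Lemma \ref{lem:comp}, $B$ lies in $D_u(v)$ or is a component of $\G-\st(u)$. In both cases it is included.

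(b) Call the two petals $P$ and $Q$. By (a) and Lemma \ref{lem:comp}, $P\cap\st(v)=\emptyset=Q\cap\st(u)$. Suppose that $P\cap Q$ is non-empty, and let $c$ be $\prec_F$-minimal in it. Then $D_u(c)=D_v(c)$; call this component $C$. By (a) there are $u'\in P\cup\{u\}$ and $v'\in Q\cup\{v\}$ with $(u',C),(v',C)\in F$, where $u'=u$ only if $C=A$, and $v'=v$ only if $C=B$.

The vertices $u',v'$ are equal or adjacent. As $(u,A)\neq(v,B)$ and $v\notin\lk(u)$, we cannot have both $u'=u$ and $v'=v$. Say $u'\in P$. Then $u'\notin\st(v)$, so $v'\neq v$. Thus $v'\in Q$, and therefore $u'\in Q$. Since $u'\prec_Fc$, this contradicts minimality.

(c) We claim that $(u,C)\in\Omega$ lies in $F$ exactly when $u\prec_FC$ and no $v$ satisfies $u\prec_Fv\prec_FC$. If $u\prec_FC$ and $(u,C)\notin F$, then (a) provides such a $v$. Conversely, suppose that $(u,C)\in F$ and $u\prec_Fv\prec_FC$. The petal of $u$ containing $v$ also contains $C$, so it is $P(u,C)$ by (b). Together with $v\prec_FC$, this gives a directed cycle.
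\end{proof}

Let $\mathbf Y$ be a family of pointed sets and put $Y^F=\prod_{(u,A)\in F}Y_u$. For a forest $F$ and $y\in Y^F$, let $\iota_F(y)=(x_u)_{u\in V}$, where $x_u$ equals $y_{u,A}$ on $P(u,A)$ for each $(u,A)\in F$, and equals $*$ elsewhere. For any $x\in X(\mathbf Y)$ we write $u<_xc$ if $c\in O_u$ and $x_u(c)\neq*$.

\begin{prop}\label{prop:strata}
Each $\iota_F$ maps $Y^F$ into $X(\mathbf Y)$. Every $x\in X(\mathbf Y)$ equals $\iota_F(y)$ for a unique forest $F$ and a unique $y\in Y^F$ with no coordinate $*$. This forest has $\prec_F$ equal to $<_x$, and it is canonical if and only if $x\in\bar X(\mathbf Y)$.
\end{prop}
\begin{proof}
Let $x=\iota_F(y)$, and let $u,v$ be distinct and non-adjacent. If $u\prec_Fv$, then $x_v(u)=*$. So $\Sep(x_v,u)$ lies in the petal of $u$ that contains $v$, and $x_u$ is constant there. If $u,v$ are incomparable, then $x_u(v)=*$ and $x_v(u)=*$, and their petals are disjoint by Lemma \ref{lem:petal}(b). In both cases $x_u$ and $x_v$ are compatible. The relation $<_x$ is contained in $\prec_F$, with equality exactly when no coordinate of $y$ is $*$. Uniqueness therefore follows from Lemma \ref{lem:petal}(c).

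Now take any $x\in X(\mathbf Y)$, and write $<$ for $<_x$. If $u<v$, then \eqref{eq:comp} with $c=\infty$ gives $x_v(u)=*$. By \eqref{eq:comp2},
\begin{equation}\label{eq:trans}
u<v<c\quad\Longrightarrow\quad c\in O_u\text{ and }x_u(c)=x_u(v).
\end{equation}
So $<$ is a strict partial order. Let $F$ consist of the $(u,A)\in\Omega$ such that $u<A$ and no $v$ satisfies $u<v<A$. It is acyclic. If $(u,A),(v,A)\in F$ with $u,v$ distinct and non-adjacent, then \eqref{eq:comp} gives $u<v<A$ or $v<u<A$, which is impossible. Hence $F$ is a forest.

If $u<c$, then either $(u,D_u(c))\in F$, or $u<v<c$ for some $v$. By induction on the number of vertices between $u$ and $c$, the orders $<$ and $\prec_F$ agree. By \eqref{eq:trans}, $x_u$ is constant on each petal $P(u,A)$, so $x=\iota_F(y)$ with $y_{u,A}=x_u(A)\neq*$. The last assertion is now immediate.
\end{proof}

From here to the end of the section, the $Y_u$ are simplicial sets with one vertex. Let $Y^{\wedge F}$ be the smash product of the factors of $Y^F$. Let $q_F:X(\mathbf Y)\to Y^{\wedge F}$ be the projection to the coordinates in $F$, followed by the quotient map.

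\begin{teo}\label{teo:split}
The sum of the suspensions of the maps $q_F$ is a homotopy equivalence
$$S^1\wedge X(\mathbf Y)\longrightarrow\bigvee_F S^1\wedge Y^{\wedge F},$$
where $F$ runs over the non-empty forests. The same holds for $\bar X(\mathbf Y)$ and the non-empty canonical forests.
\end{teo}
\begin{proof}
Let $e(F)$ be the number of pairs in the relation $\prec_F$. Let $X_j$ be the simplicial subset of those $x$ for which $<_x$ has at most $j$ pairs, so $X_0$ is a point. By Proposition \ref{prop:strata}, applied in each degree, $X_j$ is obtained from $X_{j-1}$ by attaching one copy of $Y^F$ for each forest with $e(F)=j$. It is attached along the subset where some coordinate is $*$. Thus
$$X_j/X_{j-1}=\bigvee_{e(F)=j}Y^{\wedge F}.$$
If $q_F(x)\neq*$, then $<_x$ contains $\prec_F$. So for $e(F)=j$ the map $q_F$ is constant on $X_{j-1}$. By Lemma \ref{lem:petal}(c), on $X_j/X_{j-1}$ it is the projection to the summand $Y^{\wedge F}$.

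We claim that the $q_F$ induce an isomorphism $\tilde H_*(X_j)\to\bigoplus_{0<e(F)\leq j}\tilde H_*(Y^{\wedge F})$. If this holds for $j-1$, then $\tilde H_*(X_{j-1})\to\tilde H_*(X_j)$ is injective. The long exact sequence of the pair then breaks into short ones, and the five lemma gives the claim for $j$. So the map in the statement is a homology isomorphism between simply connected complexes. The proof for $\bar X(\mathbf Y)$ is identical.
\end{proof}

Taking $Y_u=BG_u$ gives Theorem C(ii).

\section{The cohomology ring}\label{sec:ring}

Take coefficients $\Bbbk$ as in Theorem C(iii), and write $H^+$ for cohomology in positive degrees. By the K\"unneth theorem, the cohomology of $\prod_{\Omega}BG_u$ is
$$
\Lambda=\bigotimes_{(u,A)\in\Omega}H^*(G_u)=\bigoplus_{F\subseteq\Omega}\Lambda_F,\qquad\text{where }\Lambda_F=\bigotimes_{(u,A)\in F}H^+(G_u).
$$
For $a\in H^+(G_u)$ we abbreviate $a[D_u(c)]$ to $a[c]$, and put $a[\infty]=0$. Let $R$ be the quotient of $\Lambda$ by the relations
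\begin{equation}\label{eq:rel}
(a[c]-a[v])(b[c]-b[u])=0,
\end{equation}
for distinct non-adjacent $u,v$, all $c\in O_u\cap O_v$, and all $a\in H^+(G_u)$, $b\in H^+(G_v)$. For $c=\infty$ this reads $a[v]b[u]=0$. The remaining relations are then equivalent to
\begin{equation}\label{eq:rel2}
a[c]b[c]=a[c]b[u]+a[v]b[c].
\end{equation}
By Lemma \ref{lem:comp}, \eqref{eq:rel} is trivial for $c\in V$ outside the shared components. So $R$ is the ring in Theorem C(iii).

\begin{lem}\label{lem:hold}
The restriction $\Lambda\to H^*(X)$ factors through $R$.
\end{lem}
\begin{proof}
By \eqref{eq:comp}, $X$ is the union of the subcomplexes $\{x_u(c)=x_u(v)\}$ and $\{x_v(c)=x_v(u)\}$. The first factor of \eqref{eq:rel} vanishes on the first of these, and the second factor on the second. Hence their cup product is zero.
\end{proof}

Let $R_F$ be the image of $\Lambda_F$ in $R$. For $u,c\in V$, let $J(u,c)$ be the ideal of $R$ generated by the $a[c]$ with $a\in H^+(G_u)$ if $c\notin\st(u)$. Put $J(u,c)=0$ if $c\in\st(u)$.

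\begin{lem}\label{lem:path}
If $F\subseteq\Omega$ and $u\prec_Fc$, then $R_F\subseteq J(u,c)$. In particular, $R_F=0$ unless $F$ is acyclic.
\end{lem}
\begin{proof}
We first show that $J(u,v)J(v,c)\subseteq J(u,c)$ for all $u,v,c\in V$. We may assume that $v\notin\st(u)$ and $c\notin\st(v)$. If $c\in\st(u)$, then $D_v(c)=D_v(u)$, so $a[v]b[c]=a[v]b[u]=0$. Otherwise \eqref{eq:rel2} gives $a[v]b[c]=a[c](b[c]-b[u])$.

Now take a shortest path $u=v_0\to v_1\to\cdots\to v_p=c$ of positive length. The vertices $v_0,\dots,v_{p-1}$ are distinct, so the arrows come from distinct elements of $F$. Therefore $R_F\subseteq J(v_0,v_1)\cdots J(v_{p-1},v_p)\subseteq J(u,c)$. For the last claim take $c=u$.
\end{proof}

\begin{prop}\label{prop:span}
$R$ is the sum of the $R_F$ over all forests $F$.
\end{prop}
\begin{proof}
For each strict partial order on $V$, fix an order-preserving bijection $h:V\to\{1,\dots,|V|\}$. For acyclic $F$, use the bijection chosen for $\prec_F$ to define
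$$\mu(F)=\sum_{(u,A)\in F}\ \min_{a\in A}h(a).$$
Let $F$ be acyclic but not a forest. It contains $(u,C)$ and $(v,C)$ with $u,v$ distinct and non-adjacent. By \eqref{eq:rel2}, $R_F\subseteq R_{F_1}+R_{F_2}$, where
$$F_1=(F-\{(u,C)\})\cup\{(u,D_u(v))\},\qquad F_2=(F-\{(v,C)\})\cup\{(v,D_v(u))\}.$$
If $F_1$ is not acyclic, then $R_{F_1}=0$. Suppose that it is acyclic. In $F_1$ we have $u\to v\to c$ for all $c\in C$, so $\prec_{F_1}$ contains $\prec_F$. If the two orders are equal, then
$$\min_{D_u(v)}h\leq h(v)<\min_Ch,$$
so $\mu(F_1)<\mu(F)$. The same applies to $F_2$.

Each step thus enlarges the order, or preserves it and decreases $\mu$. The process must stop, and it can only stop at forests.
\end{proof}

\begin{proof}[Proof of Theorem C(iii)]
Consider the maps
$$\bigoplus_{F\text{ forest}}\Lambda_F\longrightarrow R\longrightarrow H^*(X).$$
For $F\neq\emptyset$ we have $\Lambda_F=\tilde H^*(Y^{\wedge F})$ with $Y_u=BG_u$, and the composite on this summand is $q_F^*$. So the composite is bijective by Theorem \ref{teo:split}. The first map is onto by Proposition \ref{prop:span}. Hence both maps are isomorphisms.
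\end{proof}

For a RAAG, take $\Bbbk=\Z$, and let $a\in H^1(\langle u\rangle)$ take the value $1$ on $u^{-1}$. The move with value $u^{-1}$ on $A$ and $1$ elsewhere gives $C^u_A$, so $a[A]=\gamma^u_A$. The ring $\Lambda$ is the exterior algebra on these classes, and each $\Lambda_F$ is spanned by one monomial. By Laurence's theorem, this proves the first half of Theorem A, and with it the Generalized Brownstein-Lee Conjecture.

\begin{ej}
Let $W_\G$ be the right-angled Coxeter group on $\G$. The ring $H^*(\Z/2;\mathbb F_2)$ is polynomial on a class $a$ of degree one, and $a^p[c]-a^p[v]$ is divisible by $a[c]-a[v]$. Hence $H^*(\FR(W_\G);\mathbb F_2)$ is the polynomial ring on classes $\gamma^u_A$ of degree one, modulo the two families of relations displayed in Theorem A.
\end{ej}

\section{The outer group and formality}\label{sec:out}

\begin{lem}\label{lem:min}
Let $u,v$ be distinct and non-adjacent. Then $m(u)\in D_u(v)$, or $m(v)\in D_v(u)$, or $m(u)=m(v)$.
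\end{lem}
\begin{proof}
If $m(u)$ is smaller than $m(v)$, it lies in $\st(v)$, and hence in $D_u(v)$. The other case is symmetric.
\end{proof}

Suppose that the $Y_u$ are abelian groups, based at $0$. Suppose also that a family $x$ satisfies \eqref{eq:comp} for all $c\neq\infty$. Define
\begin{equation}\label{eq:r}
r(x)_u(c)=x_u(c)-x_u(m(u))\quad\text{for }c\in V-\st(u),\qquad r(x)_u(\infty)=0.
\end{equation}
Then $r(x)\in\bar X(\mathbf Y)$. Indeed, the conditions with $c\in V$ are unchanged. By Lemma \ref{lem:min}, the condition with $c=\infty$ is either automatic or is the condition on $x$ with $c=m(u)=m(v)$.

\begin{teo}\label{teo:out}
Suppose that all the $G_u$ are abelian. Then $\Inn(G)\leq\FR(G)$, the quotient map splits, and $\bar X$ is a classifying space for $\FR(G)/\Inn(G)$. With coefficients as in Theorem C(iii),
$$H^*(\FR(G)/\Inn(G))\cong R\Big/\sum_uJ(u,m(u))\cong\bigoplus_{F\text{ canonical forest}}\Lambda_F,$$
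where the first isomorphism is one of rings.
\end{teo}
\begin{proof}
The nerves $BG_u$ are simplicial abelian groups, so \eqref{eq:r} defines a retraction $r:X\to\bar X$. Thus $\bar X$ is aspherical, and its fundamental group is the image of an idempotent endomorphism $r_*$ of $\FR(G)$.

Conjugation by an element of $G_u$ is given by the move at $u$ that is constant on $V-\st(u)$ with that value. So $\Inn(G)\leq\FR(G)$. By \eqref{eq:r}, $r_*$ kills these moves, and it changes every move by an inner automorphism. Hence $\ker r_*=\Inn(G)$.

The classes $a[m(u)]$ vanish on $\bar X$, so restriction factors through $\bar R=R/\sum_uJ(u,m(u))$. By Proposition \ref{prop:span} and Lemma \ref{lem:path}, the $\Lambda_F$ with $F$ a canonical forest span $\bar R$. By Theorem \ref{teo:split}, their direct sum maps isomorphically onto $H^*(\bar X)$. We conclude as for Theorem C(iii).
\end{proof}

\begin{proof}[End of the proof of Theorem A]
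For a RAAG, the inflation $r^*$ sends the generator of $\bar R$ indexed by $(u,A)$ to $\gamma^u_A-\gamma^u_{D_u(m(u))}$. It therefore identifies $H^1(\POut(A_\G))$ with the span of the differences. The relations \eqref{eq:rel} with $c\in V$ become those in the statement. By Lemma \ref{lem:min}, each relation with $c=\infty$ becomes trivial or repeats one of them.
\end{proof}

\begin{proof}[Proof of Corollary D]
We may replace each $B\Z$ by the simplicial circle with one vertex and one non-degenerate edge. The torus $Y^F$ is then obtained, from the subset where some coordinate is $*$, by attaching a single cell of dimension $|F|$. The filtration in Theorem \ref{teo:split} thus builds $X(\mathbf Y)$ by attaching one cell for each forest. So it is homotopy equivalent to a CW complex with these cells, and there are as many in each dimension as there are basis elements in Theorem A.

For formality we argue as Arnold did for pure braid groups \cite{Arn}. Let $A_{PL}$ be the functor of rational polynomial forms \cite[Section 10]{FHT}. Choose a closed form in $A^1_{PL}(B\Z)$ that represents the generator of $H^1$. Its pullbacks under the coordinates of $X$ define a morphism of commutative differential graded algebras $(\Lambda\otimes\Q,0)\to A_{PL}(X)$. On each simplex of $X$, one of the two factors of \eqref{eq:rel} maps to the zero form. So the morphism factors through $R\otimes\Q$, and the resulting map is a quasi-isomorphism by Theorem A.

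Both arguments apply to $\bar X$, using Theorem \ref{teo:out}.
\end{proof}

\section{Computing the Betti numbers}\label{sec:count}

Take a variable $t_u$ for each vertex, and put
$$
\Phi_\G=\sum_{F\text{ forest}}\ \prod_{(u,A)\in F}t_u,\qquad f_\Delta=\sum_{\kappa\text{ clique of }\Delta}\ \prod_{u\in\kappa}t_u.
$$
Define $\bar\Phi_\G$ in the same way as $\Phi_\G$, using canonical forests. Setting all $t_u=t$ in $\Phi_\G$ and $\bar\Phi_\G$ gives the Poincar\'e polynomials of $\PAut(A_\G)$ and $\POut(A_\G)$. So Theorem B is a special case of the next result, which also gives the multiplicities of the summands in Theorem C(ii).

\begin{teo}\label{teo:count}
If no vertex of $\G$ is adjacent to all the others, then $\Phi_\G=f_\G\,\bar\Phi_\G$ and
$$\bar\Phi_\G\cdot\prod_{u\in V}(1+t_u)=\prod_L\Big(f_{L^\perp}^{\,k_L-2}\prod_Cf_{L^\perp\cap C}\Big),$$
with $L$ and $C$ as in Theorem B.
\end{teo}

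It is enough to prove these identities when the $t_u$ are non-negative integers. Choose sets $Y_u$ with $1+t_u$ elements. By Proposition \ref{prop:strata}, $|X(\mathbf Y)|=\Phi_\G$ and $|\bar X(\mathbf Y)|=\bar\Phi_\G$.

Let $X^\circ_\G$ be the version of $X(\mathbf Y)$ without the vertex $\infty$. It consists of the families of functions $x_u:\G-\st(u)\to Y_u$ that are constant on components and satisfy \eqref{eq:comp} for $c\in V$. For $x\in X^\circ_\G$, let $B_x(\G)$ be the set of ways to add values at $\infty$, that is,
$$B_x(\G)=\Big\{y\in\prod_{u\in V}Y_u\ \Big|\ y_u=x_u(v)\text{ or }y_v=x_v(u)\text{ whenever }v\notin\st(u)\Big\}.$$

\begin{lem}\label{lem:ext}
For every graph $\G$ and every $x\in X^\circ_\G$ we have $|B_x(\G)|=f_\G$.
\end{lem}
\begin{proof}
We use induction on $|V|$, restricting $x$ to induced subgraphs. The empty graph is clear. Fix $u\in V$ and $y\in B_x(\G-u)$. Call $v\in V-\st(u)$ {\sl active} if $y_v\neq x_v(u)$. To extend $y$ to $\G$ we need $y_u=x_u(v)$ for every active $v$.

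These requirements are consistent. Indeed, if $v,w$ are active and $x_u(v)\neq x_u(w)$, then $v,w$ are distinct and non-adjacent. By \eqref{eq:comp} we get $x_v(w)=x_v(u)\neq y_v$ and $x_w(v)=x_w(u)\neq y_w$, contrary to $y\in B_x(\G-u)$. So $y$ has one extension if some vertex is active, and $1+t_u$ extensions otherwise.

The $y$ with no active vertex correspond bijectively, by restriction, to $B_x(\lk(u))$. To see this, take an element of that set and put $y_v=x_v(u)$ for $v\notin\st(u)$. The condition for a non-adjacent pair $v\notin\st(u)$, $w\in\lk(u)$ holds because $x_v(w)=x_v(u)$. The condition for $v,w\notin\st(u)$ is the compatibility of $x_v$ and $x_w$ at $u$. Thus
$$|B_x(\G)|=f_{\G-u}+t_uf_{\lk(u)}=f_\G.\qedhere$$
\end{proof}

Now count the pairs $(x,y)$ with $y\in B_x(\G)$ in two ways. For fixed $y$, the possible $x$ form the set $X(\mathbf Y)$ with base points $y_u$. Therefore
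\begin{equation}\label{eq:double}
\Phi_\G\cdot\prod_{u\in V}(1+t_u)=f_\G\cdot|X^\circ_\G|.
\end{equation}
If $\G$ has $k\geq2$ vertices and no edges, Cayley's formula for rooted forests, weighted by numbers of children, gives $\Phi_\G=(1+\sum_jt_j)^{k-1}$. In this case \eqref{eq:double} becomes
\begin{equation}\label{eq:free}
|X^\circ_\G|=\Big(1+\sum_jt_j\Big)^{k-2}\prod_j(1+t_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:count}]
Give each $Y_u$ the structure of a cyclic group. The map \eqref{eq:r} sends $X^\circ_\G$ onto $\bar X(\mathbf Y)$, and its fibres are obtained by adding a constant to each $x_u$. So $|X^\circ_\G|=\bar\Phi_\G\prod_u(1+t_u)$. With \eqref{eq:double} this gives the first identity, and it remains to count $X^\circ_\G$.

Let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$. We assign the {\sl level} $N(C)$ to the coordinate $x_u(C)$, and also to the condition \eqref{eq:comp} for a pair $u,v$ and a shared component $C$. Since $N(C)\subseteq\lk(u)\cap\lk(v)\subseteq N(D_u(v))$, a condition of level $L$ only involves coordinates whose levels contain $L$. We choose the coordinates one level at a time, in order of decreasing cardinality, and impose the conditions of each level as we reach it.

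Fix a level $L$. Let $C_1,\dots,C_k$ be the full components of $\G-L$, and put $\Delta_j=L^\perp\cap C_j$. A component of $\G-L$ that meets $L^\perp$ is full, so $L^\perp$ is the disjoint union of the graphs $\Delta_j$. The coordinates of level $L$ are exactly the $x_u(C_i)$ with $u\in\Delta_j$ and $j\neq i$. In particular, there are none unless $k\geq2$. We collect them into tuples $p_j(i)=(x_u(C_i))_{u\in\Delta_j}$. The conditions of level $L$ come from a component $C_i$ and distinct non-adjacent $u,v\in L^\perp-C_i$, and there are two kinds.

\smallskip\noindent\textbf{Case 1:} $u,v$ lie in the same $\Delta_j$. Then $N(D_u(v))$ strictly contains $L$, since otherwise $D_u(v)$ would be $C_j$, which contains $u$. So the values $x_u(v)$ for $u,v\in\Delta_j$ have already been chosen. The conditions \eqref{eq:comp} with $u,v,c\in\Delta_j$ are trivial or have level $N(D_u(c))\supsetneq L$, so these values form a point of $X^\circ_{\Delta_j}$. The conditions of this case say that each $p_j(i)$ lies in $B_x(\Delta_j)$. This set has $f_{\Delta_j}$ elements by Lemma \ref{lem:ext}.

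\smallskip\noindent\textbf{Case 2:} $u\in\Delta_j$ and $v\in\Delta_l$ with $j\neq l$. Then $D_u(v)=C_l$ and $D_v(u)=C_j$. Taken over all such $u$ and $v$, the conditions say that $p_j(i)=p_j(l)$ or $p_l(i)=p_l(j)$.

\smallskip
The admissible choices at level $L$ therefore form the set $X^\circ$ for the edgeless graph on $\{1,\dots,k\}$, with the sets $B_x(\Delta_j)$ in place of the $Y_j$. We have $1+\sum_j(f_{\Delta_j}-1)=f_{L^\perp}$, so by \eqref{eq:free} their number is $f_{L^\perp}^{\,k-2}\prod_jf_{\Delta_j}$. This does not depend on the earlier choices, and multiplying over $L$ completes the proof.
\end{proof}

\begin{ej}
Let $\G$ consist of an edge and three isolated vertices. The only minimal separator is $L=\emptyset$, with $k_L=4$. The Poincar\'e polynomial of $\POut(A_\G)$ is therefore
$$(1+5t+t^2)^2=1+10t+27t^2+10t^3+t^4,$$
in agreement with the enumeration in \cite[Section 5]{AG}.
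\end{ej}

\begin{ej}
Let $\G$ be a tree with $n$ vertices and $\lambda$ leaves, and suppose that it is not a star. The minimal separators are the single vertices $w$ of degree $d_w\geq2$. The Poincar\'e polynomial of $\POut(A_\G)$ is
$$(1+t)^{n-\lambda-2}\prod_{d_w\geq2}(1+d_wt)^{d_w-2}.$$
\end{ej}

\begin{thebibliography}{99}

\bibitem{AG} P. Ardaiz-Gale, \emph{Cohomology of the pure symmetric automorphisms of right-angled Artin groups}, arXiv:2604.13749.

\bibitem{AM} P. Ardaiz-Gale and C. Mart\'inez-P\'erez, \emph{The McCullough-Miller complex for right angled Artin groups}, arXiv:2506.03377.

\bibitem{Arn} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes 5 (1969).

\bibitem{BL} A. Brownstein and R. Lee, \emph{Cohomology of the group of motions of $n$ strings in $3$-space}, Contemp. Math. 150 (1993).

\bibitem{CGJ} Y. Chen, H. Glover and C. Jensen, \emph{Proper actions of automorphism groups of free products of finite groups}, Internat. J. Algebra Comput. 15 (2005).

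\bibitem{CG} A. Conner and P. Goetz, \emph{Some non-Koszul algebras from rational homotopy theory}, arXiv:1407.4726.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem{DW} M. B. Day and R. D. Wade, \emph{Subspace arrangements, BNS invariants, and pure symmetric outer automorphisms of right-angled Artin groups}, arXiv:1508.00622.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Gre} E. R. Green, \emph{Graph products of groups}, PhD thesis, University of Leeds, 1990.

\bibitem{Gri} J. Griffin, \emph{Diagonal complexes and the integral homology of the automorphism group of a free product}, arXiv:1011.6038.

\bibitem{JMM} C. Jensen, J. McCammond and J. Meier, \emph{The integral cohomology of the group of loops}, Geom. Topol. 10 (2006).

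\bibitem{Lau} M. R. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).

\bibitem{MaMe} C. Mart\'inez-P\'erez and L. Mendon\c{c}a, \emph{Pure symmetric automorphisms, extensions of RAAGs, and Koszulness}, arXiv:2510.13038.

\bibitem{MM} D. McCullough and A. Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. 122 (1996).

\end{thebibliography}

\end{document}
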